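\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Coman conjecture for symmetric and convex domains]{Coman conjecture for symmetric domains and for convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Carath\'eodory, Green and Lempert functions with two poles of equal weights coincide on every bounded symmetric domain. This was known for the ball and the polydisc. It follows from a solvability criterion for the three-point Nevanlinna-Pick problem. For general convex domains we disprove this case of the Coman conjecture: it fails on $\{|z_1|+|z_2|^2<1\}$, and on an open dense set of bounded convex domains in each dimension $n\geq2$.
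\end{abstract}

\maketitle

\section{The problem and its background}

Consider a domain $D\subset\CC^n$, a system $P=(p_1,\ldots,p_N)$ of distinct points of $D$, and positive weights $\nu=(\nu_1,\ldots,\nu_N)$. The \emph{Lempert function} is
$$
l_D(z;P;\nu):=\inf\Big\{\sum_{j=1}^N\nu_j\log|\lambda_j|:\ f\in\OO(\DD,D),\ f(0)=z,\ f(\lambda_j)=p_j\Big\}.
$$
The \emph{pluricomplex Green function} $g_D(\cdot;P;\nu)$ is the upper envelope of the negative plurisubharmonic functions $u$ on $D$ with $u\leq\nu_j\log|\cdot-p_j|+O(1)$ near each $p_j$. We call such functions \emph{competitors}. For two poles $p,q$ of weight one we write $l_D(z;p,q)$ and $g_D(z;p,q)$.

Restricting competitors to analytic discs gives $g_D\leq l_D$. By Lempert's theorem \cite{Lem} equality holds if $D$ is convex and $N=1$. Coman \cite{Com} proved it for two poles of equal weights in the ball (see also \cite{EZ}), and conjectured it for convex domains in general.

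The known counterexamples use either different weights or more than two poles. Those of the first kind are due to Carlehed and Wiegerinck \cite{CW} in the bidisc and to Wikstr\"om \cite{Wik} in the ball. With equal weights, Thomas and Trao \cite{TT} used four poles and Thomas \cite{Tho} used three.

For two poles of equal weights the results have been positive. Kosi\'nski, Thomas and Zwonek \cite{KTZ} settled the bidisc, where they showed that even the Carath\'eodory function equals $l_D$ (see \cite{Hul} for later work on formulas). This stronger equality was then obtained by Kosi\'nski \cite{Kos} for the polydisc and by Kosi\'nski and Zwonek \cite{KZball} for the ball. As far as we know, the question has remained undecided both for general bounded symmetric domains and for general convex domains.

We answer it in both classes. The equality holds on every bounded symmetric domain, including the reducible and the exceptional ones, and it fails on a generic convex domain. As a consequence we determine, for symmetric and for generic convex domains, all systems of weights for which the conjecture is true.

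\section{Carath\'eodory function, three-point interpolation, statement of the results}

The \emph{Carath\'eodory function} with poles $p,q$ is
$$
c_D(z;p,q):=\sup\{\log|F(z)|:\ F\in\OO(D,\DD),\ F(p)=F(q)=0\}.
$$
Each $\log|F|$ is a competitor, so $c_D\leq g_D\leq l_D$.

\begin{theorem}\label{thm:sym}
If $D$ is a bounded symmetric domain and $p,q\in D$, $p\neq q$, then
$$
c_D(z;p,q)=g_D(z;p,q)=l_D(z;p,q),\quad z\in D.
$$
\end{theorem}

More generally, analytic discs through the nodes give the only obstruction to three-point interpolation. For the polydisc and the ball this is, in a different formulation, a result of \cite{Kos} and \cite{KZball}.

\begin{theorem}\label{thm:pick}
Let $z_1,z_2,z_3$ be distinct points of a bounded symmetric domain $D$ and let $w_1,w_2,w_3\in\DD$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is an $F\in\OO(D,\DD)$ with $F(z_j)=w_j$, $j=1,2,3$.
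\item Whenever $f\in\OO(\DD,D)$ and $f(\lambda_j)=z_j$, $j=1,2,3$, the Pick matrix $\big[(1-w_i\bar w_j)/(1-\lambda_i\bar\lambda_j)\big]$ is positive semidefinite.
\end{enumerate}
\end{theorem}

Throughout, $m_a(\zeta):=(a-\zeta)/(1-\bar a\zeta)$, and $\rho(a,b):=\tanh^{-1}|m_a(b)|$ is the Poincar\'e distance.

To deduce Theorem~\ref{thm:sym}, let $z\neq p,q$ and $r:=\exp l_D(z;p,q)$. If a disc sends $0,a,b$ to $z,p,q$, then $r\leq|ab|$. So $\frac r{ab}m_am_b$ maps $\DD$ to $\DD$ and sends $0,a,b$ to $r,0,0$. Thus (ii) holds for the nodes $z,p,q$ and the values $r,0,0$, and (i) gives $c_D(z;p,q)\geq\log r$.

Symmetry cannot be replaced by convexity, even for the equality $g_D=l_D$ alone.

\begin{theorem}\label{thm:convex}
{\upshape(a)} In the convex domain $\cE:=\{z\in\CC^2:|z_1|+|z_2|^2<1\}$ take $p=(\frac1{300},0)$, $q=-p$ and $z=(0,y)$ with $0.99\leq y<1$. Then
$$
g_\cE(z;p,q)\leq\tfrac{435}{436}\log y<\tfrac{434}{435}\log y\leq l_\cE(z;p,q).
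$$

{\upshape(b)} For $n\geq2$ let $\mathcal C_n$ be the set of bounded convex domains $D\subset\CC^n$ such that $g_D(z;p,q)<l_D(z;p,q)$ for some $z,p,q\in D$. Then $\mathcal C_n$ is open and dense, for the Hausdorff distance, among all bounded convex domains in $\CC^n$.
\end{theorem}

In particular there are strongly convex counterexamples with real-analytic boundary arbitrarily close to the ball, and to the bidisc, in the Hausdorff distance.

Let us say that \emph{the conjecture holds for $(D,\nu)$} if $g_D(\cdot;P;\nu)=l_D(\cdot;P;\nu)$ for every position of the poles.

\begin{corollary}\label{cor:weights}
Let $n\geq2$. If $D\subset\CC^n$ is a bounded symmetric domain, the conjecture holds for $(D,\nu)$ if and only if $N=1$, or $N=2$ and $\nu_1=\nu_2$. If $D\in\mathcal C_n$, it holds if and only if $N=1$.
\end{corollary}

Following \cite{KZext} (see also \cite{ALY}), a disc $f$ is a \emph{$3$-geodesic} with \emph{left inverse} $F\in\OO(D,\DD)$ if $F\circ f$ is a Blaschke product of degree one or two. Warszawski \cite{War} showed that in convex ellipsoids a disc extremal for a three-point problem need not have a left inverse; this does not by itself separate $g_D$ from $l_D$.

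The proofs in \cite{KTZ,Kos,KZball} parametrize a family of $3$-geodesics and show by a connectedness argument that it is large enough. From these papers and from \cite{KZext} we take the use of left inverses and the reduction $f(\zeta)=\zeta\psi(\zeta)$. The division into degenerate and non-degenerate problems goes back to Agler and McCarthy \cite{AM}. We use no parametrization. Instead we vary the preimages of the nodes, and build a left inverse directly from the first-order condition. The main tool is an estimate, on the whole plane, for the dual map of the geodesic $\psi$ in the sense of Lempert.

\section{Properties of geodesics and left inverses in symmetric domains}\label{sec:geod}

We realize a bounded symmetric domain $D$ as the open unit ball, for the spectral norm $\|\cdot\|$, of a positive Hermitian Jordan triple system $V$. The product $\{x,y,z\}$ is symmetric and linear in $x,z$ and antilinear in $y$. For matrices it is $xy^*z+zy^*x$. Put
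$$
(x\bx y)z:=\{x,y,z\},\quad Q_xy:=\tfrac12\{x,y,x\},\quad \cB(x,y):=I-x\bx y+Q_xQ_y.
$$
We use the following standard facts; see \cite{Loos}, and also \cite{FR} for the last assertion of (J3).

\smallskip
(J1) One has $Q_{Q_xy}=Q_xQ_yQ_x$ and $Q_{\cB(x,y)z}=\cB(x,y)Q_z\cB(y,x)$.

\smallskip
(J2) A \emph{tripotent} is an element $e$ with $Q_ee=e$. Then $V$ is the direct sum of the spaces $V_j(e):=\ker(e\bx e-j)$, $j=0,1,2$, and $\{V_i,V_j,V_k\}\subset V_{i-j+k}$. Moreover, $e\bx z=z\bx e=0$ for $z\in V_0(e)$. The map $Q_e$ is an involution on $V_2(e)$ and vanishes on $V_1(e)+V_0(e)$. Tripotents $e,e'$ are \emph{orthogonal} if $e'\in V_0(e)$, and then $e+e'$ is a tripotent. A tripotent $u\neq0$ is \emph{minimal} if $V_2(u)=\CC u$. The set $\cM$ of minimal tripotents is compact.

\smallskip
(J3) There is an inner product, with norm $|\cdot|$, such that $(x\bx y)^*=y\bx x$ and $|u|=1$ for $u\in\cM$. Write $\ell_u:=\langle\cdot,u\rangle$. Each $z\neq0$ is a sum $\sum s_ie_i$ with $s_i>0$ and pairwise orthogonal $e_i\in\cM$, and
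$$
\|z\|=\max_i s_i=\max_{u\in\cM}|\ell_u(z)|.
$$
If $u\in\cM$ and $\|z\|=|\ell_u(z)|=1$, then $z\in\CC u+V_0(u)$.

\smallskip
(J4) Pairwise orthogonal tripotents $e_1,\ldots,e_r$ with sum $e$ give an orthogonal decomposition $V=\bigoplus_{0\leq i\leq j\leq r}V_{ij}$. Let $x=\sum s_ie_i$ and $y=\sum t_ie_i$ have real coefficients, and put $s_0=t_0=0$. Then on $V_{ij}$
$$
x\bx y=s_it_i+s_jt_j,\quad Q_x=s_is_jQ_e,\quad \cB(x,y)=(1-s_it_i)(1-s_jt_j).
$$

(J5) For $A\in D$ the map
$$
\Theta_A(z):=A+\cB(A,A)^{1/2}\cB(z,-A)^{-1}(z+Q_zA)
$$
is an automorphism of $D$, and $\Theta_A'(z)=\cB(A,A)^{1/2}\cB(z,-A)^{-1}$. Every automorphism is some $\Theta_A$ followed by a linear isometry. The vector fields $z\mapsto v-Q_zv$, $v\in V$, are complete on $D$.

\smallskip
By the Schwarz lemma, the Carath\'eodory distance of $D$ is
\begin{equation}\label{eq:k}
k_D(X,Y)=\tanh^{-1}\|\Theta_X^{-1}(Y)\|=\max_{u\in\cM}\rho\big(0,\ell_u(\Theta_X^{-1}(Y))\big),
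\end{equation}
and a disc in $D$ sending $a,b$ to $X,Y$ exists exactly when $k_D(X,Y)\leq\rho(a,b)$.

We record two more consequences. First, (J3) gives
\begin{equation}\label{eq:symm}
\langle Q_xy,z\rangle=\tfrac12\langle x,\{y,x,z\}\rangle=\langle Q_xz,y\rangle.
\end{equation}
In particular $|Q_ez|^2=\langle Q_e^2z,z\rangle\leq|z|^2$ for a tripotent $e$. Second, say that $y$ has \emph{rank at most one} if $Q_yV\subset\CC y$. If such a $y$ is non-zero, its decomposition in (J3) has a single term, because $Q_ye_i=s_i^2e_i$. Hence $y/|y|\in\cM$, and the functional $\langle\cdot,y\rangle$ has norm $|y|$ on $(V,\|\cdot\|)$. By (J1), the elements $Q_xu$ and $\cB(x,x')u$ have rank at most one for all $u\in\cM$ and $x,x'\in V$.

\begin{lemma}\label{lem:Q}
For $u\in\cM$ and $x\in V$ we have
$$
\ell_u(Q_xu)=\ell_u(x)^2,\qquad |Q_xu|\leq\tfrac12\langle(x\bx x)u,u\rangle.
$$
\end{lemma}

\begin{proof}
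Write $x=\xi u+x_1+x_0$ with $x_j\in V_j(u)$. By (J2),
$$
Q_xu=\xi^2u+\xi x_1+Q_{x_1}u,
$$
and the three terms lie in the mutually orthogonal spaces $V_2(u)$, $V_1(u)$, $V_0(u)$. This gives the first assertion.

Let $r:=|Q_{x_1}u|$. If $r>0$, then $Q_{x_1}u=ru'$ with $u'\in\cM\cap V_0(u)$. By (J2), $Q_ux_1=Q_{u'}x_1=0$, so \eqref{eq:symm} yields
$$
r=\tfrac12\langle x_1,\{u,x_1,u'\}\rangle=\tfrac12\langle x_1,Q_{u+u'}x_1\rangle\leq\tfrac12|x_1|^2.
$$
Therefore $|Q_xu|^2=|\xi|^4+|\xi|^2|x_1|^2+r^2\leq(|\xi|^2+\frac12|x_1|^2)^2$. Finally,
$\langle(x\bx x)u,u\rangle=\langle x,(u\bx u)x\rangle=2|\xi|^2+|x_1|^2$.
\end{proof}

Let $\cG:=\{\ell_u\circ\Theta^{-1}:u\in\cM,\ \Theta\in\Aut(D)\}$. By Lemma~\ref{lem:Q}, $\ell_u$ intertwines the flow of $u-Q_zu$ on $D$ with the flow of $1-\zeta^2$ on $\DD$. It also commutes with rotations. The latter flow and the rotations generate $\Aut(\DD)$, so
\begin{equation}\label{eq:inv}
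\mu\circ G\in\cG\quad\text{for }G\in\cG,\ \mu\in\Aut(\DD).
\end{equation}

In the next lemma it is essential that the estimate holds outside the unit disc too.

\begin{lemma}\label{lem:dual}
Let $\psi\in\OO(\DD,D)$ and $G\in\cG$ satisfy $G\circ\psi=\mathrm{id}$. Then $L(\zeta):=G'(\psi(\zeta))$ is a $V^*$-valued polynomial of degree at most two, and there are $\beta\geq0$, $\gamma\in\CC$ such that
\begin{gather}
L(\zeta)\psi'(\zeta)=1,\quad L(\zeta)\psi(\zeta)=\bar\gamma+(1+2\beta)\zeta+\gamma\zeta^2,\quad\zeta\in\DD,\label{eq:L1}\\
\|L(\zeta)\|\leq H(\zeta):=1+\beta+2\re(\gamma\zeta)+\beta|\zeta|^2,\quad\zeta\in\CC.\label{eq:L2}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is the chain rule. After applying a linear isometry we may assume that $G=\ell_u\circ\Theta_A^{-1}$. Write $A=\sum s_ie_i$ as in (J3) (the sum is empty if $A=0$), and put
$$
R:=\cB(A,A)^{-1/2},\quad v:=RA,\quad x:=\sum s_i(1-s_i^2)^{-1/2}e_i.
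$$
By (J4), $R$ is self-adjoint, $v=\sum s_i(1-s_i^2)^{-1}e_i$, and
$$
R^2=\cB(x,-x),\quad Q_AR=Q_x,\quad v\bx A=x\bx x,\quad A+Q_Av=v.
$$
Also $R=\cB(y,-y)$ for $y=\sum t_ie_i$ with $1+t_i^2=(1-s_i^2)^{-1/2}$. Hence $Ru$ has rank at most one.

The disc $\varphi:=\Theta_A^{-1}\circ\psi$ satisfies $\ell_u(\varphi(\zeta))=\zeta$. By (J3), its component in $V_1(u)$ has radial limit zero almost everywhere, so it vanishes. Thus $\varphi(\zeta)\in\zeta u+V_0(u)$. For $z_0\in V_0(u)$ and $z,z'\in V$ we have $\ell_u(\{z_0,z,z'\})=\langle z',\{u,z_0,z\}\rangle=0$. Moreover $\ell_u\circ Q_u=\overline{\ell_u}$. Therefore (J5) gives
\begin{align*}
L(\zeta)z&=\ell_u\big(\cB(\varphi(\zeta),-A)Rz\big)\\
&=\langle z,Ru\rangle+\zeta\,\ell_u(\{u,A,Rz\})+\zeta^2\langle z,Q_xu\rangle,
\end{align*}
where we used \eqref{eq:symm} in the last term. In the same way
\begin{align*}
T(\zeta):=L(\zeta)\psi(\zeta)&=\ell_u\big(\cB(\varphi(\zeta),-A)v+\varphi(\zeta)+Q_{\varphi(\zeta)}A\big)\\
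&=\ell_u(v)+\big(1+\langle(x\bx x)u,u\rangle\big)\zeta+\overline{\ell_u(v)}\,\zeta^2.
\end{align*}
This is \eqref{eq:L1} with $\beta:=\frac12\langle(x\bx x)u,u\rangle$.

By Lemma~\ref{lem:Q}, the coefficient of $\zeta^2$ in $L$ has norm $|Q_xu|\leq\beta$, and
$$
\|L(0)\|^2=|Ru|^2=\langle\cB(x,-x)u,u\rangle=1+2\beta+|Q_xu|^2\leq(1+\beta)^2.
$$
So the function $\Delta:=H-\|L\|$ satisfies
\begin{equation}\label{eq:ends}
\Delta(0)\geq0,\qquad\lim_{\zeta\to\infty}|\zeta|^{-2}\Delta(\zeta)\geq0.
\end{equation}

Now let $\mu(\zeta):=(\zeta+s)/(1+\bar s\zeta)$ with $0<|s|<1$. By \eqref{eq:inv}, what we have proved applies to the pair $\psi\circ\mu$, $\mu^{-1}\circ G$. Its polynomials are $L_\mu=(L\circ\mu)/\mu'$ and $T_\mu=(T\circ\mu)/\mu'$. We have
$$
2H(\zeta)=(1-|\zeta|^2)(1+T'(\zeta))+2\bar\zeta T(\zeta),
$$
and, away from the pole of $\mu$,
$$
1-|\mu|^2=|\mu'|(1-|\zeta|^2),\qquad 2\bar\zeta-(1-|\zeta|^2)\frac{\mu''}{\mu'}=2\bar\mu\frac{\mu'}{|\mu'|}.
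$$
These identities give $H_\mu=(H\circ\mu)/|\mu'|$, hence $\Delta_\mu=(\Delta\circ\mu)/|\mu'|$. So \eqref{eq:ends} for $\Delta_\mu$ says that $\Delta(s)\geq0$ and $\Delta(1/\bar s)\geq0$. By continuity, $\Delta\geq0$ on $\CC$.
\end{proof}

For a fixed $\psi$, conditions \eqref{eq:L1} and \eqref{eq:L2} are preserved under convex combinations of the triples $(L,\beta,\gamma)$. They are all we need to construct left inverses. The linear fractional expression \eqref{eq:F} below is familiar from the theory of the tetrablock \cite{AWY}.

\begin{lemma}\label{lem:left}
Let $\psi\in\OO(\DD,D)$, and let $L$ be a $V^*$-valued polynomial of degree at most two satisfying \eqref{eq:L1} and \eqref{eq:L2}. Suppose that for some $m\in\Aut(\DD)$ and $\kappa>0$
\begin{equation}\label{eq:stat}
\zeta+L(\zeta)\psi(\zeta)=\kappa\Big(\zeta+\frac{m(\zeta)}{m'(\zeta)}\Big),\quad\zeta\in\DD.
\end{equation}
Then there is an $F\in\OO(D,\DD)$ with $F(\zeta\psi(\zeta))=\zeta m(\zeta)$, $\zeta\in\DD$.
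\end{lemma}

\begin{proof}
Write $m(\zeta)=(\bar d\zeta+\bar c)/(c\zeta+d)$ with $|d|^2-|c|^2=1$. Then $1/m'(\zeta)=(c\zeta+d)^2$ and
\begin{equation}\label{eq:Um}
\zeta+m(\zeta)/m'(\zeta)=\bar cd+2|d|^2\zeta+c\bar d\zeta^2.
\end{equation}
So \eqref{eq:stat} means that $\gamma=\kappa c\bar d$ and $1+\beta=\kappa|d|^2$. Hence
$$
H(\zeta)=\kappa|c\zeta+d|^2+(\kappa-1)|\zeta|^2.
$$
As $d\neq0$, we can write $L(\zeta)=L_{11}(c\zeta+d)^2+2L_{12}(c\zeta+d)\zeta+L_{22}\zeta^2$ with $L_{ij}\in V^*$. By homogeneity and continuity, \eqref{eq:L2} becomes
\begin{equation}\label{eq:hom}
\|L_{11}X^2+2L_{12}XY+L_{22}Y^2\|\leq\kappa|X|^2+(\kappa-1)|Y|^2,\quad X,Y\in\CC.
\end{equation}
In particular $\kappa\geq1$. If $\kappa=1$, then $L_{12}=L_{22}=0$, $\|L_{11}\|\leq1$, and \eqref{eq:stat} reads $L_{11}\psi=m$. In this case we take $F:=L_{11}$.

Let $\kappa>1$, and put $v(\zeta):=(\sqrt\kappa\,(c\zeta+d),\sqrt{\kappa-1}\,\zeta)^t$. Rescaling the $L_{ij}$, we get a linear map $S$ from $V$ to the symmetric $2\times2$ matrices with $L(\zeta)z=v(\zeta)^tS(z)v(\zeta)$. The operator norm of a complex symmetric matrix is the maximum modulus of its quadratic form on the unit sphere. So \eqref{eq:hom} gives $\|S(z)\|\leq\|z\|$. Define
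\begin{equation}\label{eq:F}
F:=S_{11}+\frac{S_{12}^2}{1-S_{22}}\quad\text{on }D.
\end{equation}
With $\theta:=S_{12}/(1-S_{22})$ we have $S\,(1,\theta)^t=(F,\theta)^t$. Hence $|F|<1$ on $D$.

For $\lambda\in\DD$ put
$$
M(\lambda):=S(\lambda\psi(\lambda))-\diag(\lambda m(\lambda),1),\qquad E(\lambda,\zeta):=v(\zeta)^tM(\lambda)v(\zeta).
$$
Explicitly,
$$
E(\lambda,\zeta)=\lambda L(\zeta)\psi(\lambda)-\kappa\frac{\lambda m(\lambda)}{m'(\zeta)}-(\kappa-1)\zeta^2.
$$
By \eqref{eq:stat} and $L\psi'=1$, both $E$ and $\partial E/\partial\lambda$ vanish for $\zeta=\lambda$. Hence so does $\partial E/\partial\zeta$. Thus $v(\lambda)^t$ and $v'(\lambda)^t$ both annihilate $M(\lambda)v(\lambda)$. They are linearly independent, so $M(\lambda)v(\lambda)=0$ and $\det M(\lambda)=0$. The last equation is $F(\lambda\psi(\lambda))=\lambda m(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pick}; non-degenerate case}

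Fix the nodes $z_1,z_2,z_3$. Call $\lambda\in\DD^3$ \emph{admissible} if some $f\in\OO(\DD,D)$ sends each $\lambda_j$ to $z_j$. Put
\begin{align*}
K_D&:=\{(F(z_1),F(z_2),F(z_3)):F\in\OO(D,\overline\DD)\},\\
K&:=\bigcap_{\lambda\text{ admissible}}\{(h(\lambda_1),h(\lambda_2),h(\lambda_3)):h\in\OO(\DD,\overline\DD)\}.
\end{align*}
These are compact convex neighbourhoods of $0$ in $\CC^3$, and $K_D\subset K$. By Pick's theorem and the maximum principle, it suffices to prove that $K=K_D$.

Neither set changes if we move the nodes by an automorphism of $D$. Both are invariant under the diagonal action of $\Aut(\DD)$. So when studying a point $w\in K\cap\DD^3$ we may assume, after any relabelling, that
\begin{equation}\label{eq:norm}
(z_1,z_2,z_3)=(0,p,q),\qquad w=(0,\sigma,\tau).
\end{equation}

Let $\|p\|<|a|<1$ and $\|q\|<|b|<1$. If $k_D(p/a,q/b)\leq\rho(a,b)$, some disc $\psi$ sends $a,b$ to $p/a,q/b$, and then $\zeta\psi(\zeta)$ shows that $(0,a,b)$ is admissible. For fixed $a$ this happens whenever $|b|$ is close to $1$. The Schwarz lemma then gives $|\sigma|\leq|a|$, and so $|\sigma|\leq\|p\|$. In invariant form,
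\begin{equation}\label{eq:pairs}
\rho(w_i,w_j)\leq k_D(z_i,z_j),\quad i<j,\ w\in K\cap\DD^3.
\end{equation}
In particular $\sigma/a,\tau/b\in\DD$. Dividing an interpolating function $h$ by $\zeta$, we obtain the implication
\begin{equation}\label{eq:impl}
k_D(p/a,q/b)\leq\rho(a,b)\ \Longrightarrow\ \rho(\sigma/a,\tau/b)\leq\rho(a,b).
\end{equation}

Let $W$ be the set of $w\in\DD^3$ for which the three inequalities in \eqref{eq:pairs} hold strictly.

\begin{prop}\label{prop:nondeg}
$\partial K\cap W\subset K_D$.
\end{prop}

\begin{proof}
Let $w\in\partial K\cap W$.

\emph{Step 1: an extremal disc.} Choose numbers $t_s\downarrow1$ with $t_sw\in\DD^3$. Since $t_sw\notin K$, there are admissible triples $\lambda^s$ such that the Pick matrix of $(\lambda^s,t_sw)$ is not positive semidefinite. Normalize it, by a diagonal congruence, to have ones on the diagonal. Its other entries then have moduli
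$$
\cosh\rho(t_sw_i,t_sw_j)\big/\cosh\rho(\lambda_i^s,\lambda_j^s).
$$
Each of these has upper limit less than $1$, because $\rho(\lambda^s_i,\lambda^s_j)\geq k_D(z_i,z_j)$ and $w\in W$. If the three distances $\rho(\lambda^s_i,\lambda^s_j)$ were not all bounded, two of them would tend to infinity along a subsequence. The two corresponding entries would tend to $0$, and the matrix would eventually be positive definite. So the distances are bounded.

We may take $\lambda_1^s=0$. By Montel's theorem and the convexity of $D$, a subsequence of $\lambda^s$ converges to an admissible triple $\lambda=(0,a,b)$. The Pick matrix of $(\lambda,w)$ is positive semidefinite, as $w\in K$. It is singular, being a limit of matrices that are not positive semidefinite. Hence $w_j=B(\lambda_j)$ for a Blaschke product $B$ of degree at most two. Since $w\in W$, the degree is exactly two.

Assume \eqref{eq:norm}, and let $f\in\OO(\DD,D)$ send $0,a,b$ to $0,p,q$. Then $B(\zeta)=\zeta m(\zeta)$ with $m\in\Aut(\DD)$, and $f(\zeta)=\zeta\psi(\zeta)$ with $\|\psi\|\leq1$. If $\|\psi\|=1$ at some point, the maximum principle gives a linear functional $\ell$ of norm one with $\ell\circ\psi\equiv1$. Then $B\circ\ell$ interpolates the data. From now on let $\psi(\DD)\subset D$.

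\emph{Step 2: variation of $a$ and $b$.} Let $\cG_0\subset\cG$ be the compact family of the functions $\ell_u\circ\Theta_X^{-1}$, where $u\in\cM$ and $X$ runs over a compact neighbourhood of $p/a$ in $D$. For $\xi,\eta\in\CC$ and small real $t$ put $a_t:=ae^{t\xi}$, $b_t:=be^{t\eta}$ and
\begin{align*}
\Phi_G(t)&:=\rho(G(p/a_t),G(q/b_t))-\rho(a_t,b_t),\\
\Psi(t)&:=\rho(\sigma/a_t,\tau/b_t)-\rho(a_t,b_t).
\end{align*}
By \eqref{eq:k} and \eqref{eq:impl}, for small $t$,
\begin{equation}\label{eq:impl2}
\max_{G\in\cG_0}\Phi_G(t)\leq0\ \Longrightarrow\ \Psi(t)\leq0.
\end{equation}
Since $\sigma/a=m(a)$ and $\tau/b=m(b)$, we have $\Psi(0)=0$. The Schwarz-Pick lemma for $G\circ\psi$ gives $\Phi_G(0)\leq0$.

Let $\cG_1:=\{G\in\cG_0:\Phi_G(0)=0\}$, a compact set. If $G\in\cG_1$, then $G\circ\psi\in\Aut(\DD)$. By \eqref{eq:inv}, Lemma~\ref{lem:dual} applies to $\psi$ and $\tilde G:=(G\circ\psi)^{-1}\circ G$. Denote the resulting polynomial by $L_G$, and put
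$$
U_G(\zeta):=\zeta+L_G(\zeta)\psi(\zeta),\qquad U_*(\zeta):=\zeta+m(\zeta)/m'(\zeta).
$$
By \eqref{eq:L1} and \eqref{eq:Um}, these polynomials belong to the real vector space
$$
\mathcal S:=\{\bar\gamma+\delta\zeta+\gamma\zeta^2:\gamma\in\CC,\ \delta\in\mathbb R\},
$$
and all of them have $\delta>0$. Moreover, $U_G$ depends continuously on $G$.

Let $\rho_1,\rho_2$ be the Wirtinger derivatives of $\rho$ in its two variables at $(a,b)$. They are non-zero, as $a\neq b$. Define
$$
\Lambda(U):=2\re\big(\xi\rho_1U(a)+\eta\rho_2U(b)\big),\quad U\in\mathcal S.
$$
The function $\Phi_G$ does not change if $G$ is replaced by $\tilde G$. Likewise $\Psi$ does not change if $m^{-1}$ is applied to $\sigma/a_t$ and $\tau/b_t$. At $t=0$ the curves $\tilde G(p/a_t)$, $m^{-1}(\sigma/a_t)$ and $a_t$ pass through $a$, with velocities $-\xi L_G(a)\psi(a)$, $-\xi m(a)/m'(a)$ and $\xi a$. The situation at $b$ is the same. Hence
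\begin{equation}\label{eq:der}
\Phi_G'(0)=-\Lambda(U_G)\quad(G\in\cG_1),\qquad\Psi'(0)=-\Lambda(U_*).
\end{equation}
A non-zero element of $\mathcal S$ has at most one zero in $\DD$. So $U\mapsto(U(a),U(b))$ is injective on $\mathcal S$, and every real linear functional on $\mathcal S$ equals $\Lambda$ for suitable $\xi,\eta$.

\emph{Step 3: the left inverse.} We claim that $0$ lies in the convex hull of the compact set $\{U_G:G\in\cG_1\}\cup\{-U_*\}$. Otherwise, by separation and \eqref{eq:der}, we can choose $\xi,\eta$ so that $\Psi'(0)>0$ and $\Phi_G'(0)<0$ for all $G\in\cG_1$. By compactness, $\Phi'_G(t)<0$ for all $G$ in an open neighbourhood of $\cG_1$ in $\cG_0$ and all $t$ in a fixed neighbourhood of $0$. For the remaining $G\in\cG_0$ the values $\Phi_G(0)$ are bounded above by a negative constant. So for small $t>0$ all $\Phi_G(t)$ are negative, while $\Psi(t)>0$. This contradicts \eqref{eq:impl2}.

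Since the coefficients $\delta$ are positive, the claim means that a convex combination of finitely many $U_G$ equals $\kappa U_*$ with $\kappa>0$. The same combination of the $L_G$ satisfies \eqref{eq:L1}, \eqref{eq:L2} and \eqref{eq:stat}. Lemma~\ref{lem:left} gives $F\in\OO(D,\DD)$ with $F\circ f=B$. Hence $w\in K_D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pick}; degenerate case}

\begin{lemma}\label{lem:corner}
If $w\in K\cap\DD^3$ and at least two of the inequalities \eqref{eq:pairs} are equalities, then $w\in K_D$.
\end{lemma}

\begin{proof}
We may assume \eqref{eq:norm} with $|\sigma|=\|p\|$ and $|\tau|=\|q\|$. Fix $a$ with $|\sigma|<|a|<1$ and $\sigma/a>0$. Let $b=-r\tau/|\tau|$, where $|\tau|<r<1$. The difference $k_D(p/a,q/b)-\rho(a,b)$ tends to $+\infty$ as $r\to|\tau|$ and to $-\infty$ as $r\to1$. Choose $r$ for which it vanishes. Since $\tau/b<0<\sigma/a$, \eqref{eq:impl} gives
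\begin{equation}\label{eq:tri}
k_D(p/a,q/b)\geq\rho(\sigma/a,0)+\rho(0,\tau/b).
\end{equation}

Take $G\in\OO(D,\DD)$ with $\rho(G(p/a),G(q/b))=k_D(p/a,q/b)$, normalized by $G(0)=0$ and $G(p/a)\geq0$. The Schwarz lemma gives $G(p/a)\leq\sigma/a$ and $|G(q/b)|\leq|\tau/b|$. Together with \eqref{eq:tri} this forces $G(p/a)=\sigma/a$ and $G(q/b)=\tau/b$. Thus the self-maps $G(\zeta p/\sigma)$ and $G(\zeta q/\tau)$ of $\DD$ have two fixed points each, so both are the identity. Hence $G(p)=\sigma$ and $G(q)=\tau$.
\end{proof}

The remaining points are handled by convexity. It is enough to show that every extreme point $w$ of $K$ belongs to $K_D$. Suppose that it does not. A point of $K$ with a unimodular coordinate has equal coordinates and lies in $K_D$, so $w\in\DD^3$. Let $O$ be an open ball centred at $w$ and disjoint from $K_D$.

The set $W$ is convex, because for $0<r<1$
$$
\{(x,y)\in\DD^2:\rho(x,y)<\rho(0,r)\}=\{(h(0),h(r)):\|h\|_{H^\infty}<1\}.
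$$
It contains $tw'$ whenever $0\leq t<1$ and $w'\in\DD^3$ satisfies the inequalities \eqref{eq:pairs}. So the convex set $O\cap W$ contains the points $tw\in K$ for $t<1$ close to $1$. By Proposition~\ref{prop:nondeg} it misses $\partial K$. Therefore $O\cap W\subset K$.

By Lemma~\ref{lem:corner} we may assume that the two inequalities \eqref{eq:pairs} involving $w_3$ are strict. For small $\varepsilon>0$ the points $w^\pm:=w\pm(0,0,\varepsilon)$ lie in $O\cap\DD^3$ and satisfy the inequalities \eqref{eq:pairs}. Hence $tw^\pm\in O\cap W\subset K$ for $t<1$ close to $1$, and so $w^\pm\in K$. This contradicts the extremality of $w$. Theorems~\ref{thm:pick} and~\ref{thm:sym} are proved.

\section{Proof of the inequality $g_D<l_D$; two equal weights}

We bound $g_\cE$ from above by the maximum principle on an annulus. The lower bound for $l_\cE$ comes from the following inequality. Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the Hardy space norms for the normalized measure on $\TT$.

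\begin{lemma}\label{lem:H1}
For $h\in H^1$ and $a,b\in\DD$,
$$
\big|(1-|a|^2)h(a)-(1-|b|^2)h(b)\big|\leq\sqrt2\,\|h\|_1.
$$
\end{lemma}

\begin{proof}
Factor $h=h_1h_2$ with $\|h_1\|_2^2=\|h_2\|_2^2=\|h\|_1$. In suitable orthonormal coordinates $X_1,X_2,\ldots$ on $H^2$, the evaluations at $a$ and $b$, normalized to have norm one, are $X_1$ and $\gamma X_1+\delta X_2$, where
$$
\gamma=\frac{\sqrt{(1-|a|^2)(1-|b|^2)}}{1-\bar ab}=:s+it,\qquad\delta=\sqrt{1-|\gamma|^2}.
$$
So the expression to be estimated is a bilinear form in $h_1,h_2$ with matrix
$$
\begin{pmatrix}1-\gamma^2&-\gamma\delta\\-\gamma\delta&-\delta^2\end{pmatrix}.
$$
Its singular values $\sigma_1\geq\sigma_2$ satisfy $\sigma_1^2+\sigma_2^2=2-2\re\gamma^2$ and $\sigma_1\sigma_2=1-|\gamma|^2$. Hence $\sigma_1=\sqrt{1-s^2}+|t|$.

Since $(1-|a|^2)(1-|b|^2)\leq(1-|ab|)^2$, we have $\re(1/\gamma)\geq1$, that is, $t^2\leq s-s^2$. By the Cauchy-Schwarz inequality,
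\[
\sigma_1^2\leq\tfrac32(1-s^2+2t^2)\leq\tfrac32(1+2s-3s^2)\leq2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(a)]
For $\omega\in\TT$ the disc
$$
\zeta\mapsto\big(\zeta/100,\ \omega\sqrt{0.99}\;m_{1/9}(\zeta^2)\big)
$$
lies in $\cE$. It sends $\pm\frac13$ to $p,q$, and $0$ to $(0,\omega y_0)$, where $y_0:=\frac19\sqrt{0.99}$. So every competitor $u$ satisfies $u(0,\zeta)\leq-\log9$ for $|\zeta|=y_0$. As $u<0$, the maximum principle on the annulus $y_0<|\zeta|<1$ gives
$$
u(0,y)\leq\frac{\log9}{\log(1/y_0)}\log y.
$$
Using $\log3>1.0986$ we get
$$
\frac{\log(1/y_0)}{\log9}=1+\frac{\log(100/99)}{4\log3}\leq1+\frac1{396\log3}<\frac{436}{435}.
$$
This proves the bound for $g_\cE$.

Now let $f=(f_1,f_2)\in\OO(\DD,\cE)$ send $0,a,b$ to $z,p,q$, and put $r:=|ab|^2$. Integration over $\TT$ gives $\|f_1\|_1+\|f_2\|_2^2\leq1$. Dividing $f_2$ by $m_am_b$ gives $y^2\leq r\|f_2\|_2^2$. By Lemma~\ref{lem:H1},
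$$
\|f_1\|_1\geq\frac{2-|a|^2-|b|^2}{300\sqrt2}\geq\frac{1-r}{425}.
$$
Therefore $y^2\leq r\big(1-\frac{1-r}{425}\big)$. In particular $r\geq y^2>0.98>\frac{425}{434}$. Since $1-r\geq-r\log r$, we conclude that
$$
2\log y\leq\log r-\frac{1-r}{425}\leq\Big(1+\frac r{425}\Big)\log r\leq\frac{435}{434}\log r.
$$
Thus $\log|ab|\geq\frac{434}{435}\log y$, which is the bound for $l_\cE$.
\end{proof}

Call a domain $\Omega$ \emph{bad} if $g_\Omega(z;p,q)<l_\Omega(z;p,q)$ for some $z,p,q\in\Omega$. This property is biholomorphically invariant. For any poles and weights, a strict inequality $g<l$ passes from a holomorphic retract of $\Omega$ to $\Omega$: one restricts competitors to the retract and composes discs with the retraction.

\begin{lemma}\label{lem:stable}
A bad domain $\Omega$ contains a compact set $C$ such that every domain $\Omega'$ with $C\subset\Omega'\subset\Omega$ is bad.
\end{lemma}

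\begin{proof}
Take $z,p,q$ as in the definition. Exhaust $\Omega$ by an increasing sequence of relatively compact domains $\Omega_s$ containing these points. The functions $g_{\Omega_s}(\cdot;p,q)$ are negative and plurisubharmonic, have logarithmic poles at $p,q$, and decrease with $s$. Their limit is either $-\infty$ or a competitor on $\Omega$. So $g_{\Omega_s}(z;p,q)<l_\Omega(z;p,q)$ for some $s$. With $C:=\overline{\Omega_s}$ we get $g_{\Omega'}\leq g_{\Omega_s}<l_\Omega\leq l_{\Omega'}$ at $(z;p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}(b)]
Let $D\in\mathcal C_n$; we may assume that $0\in D$. Take $C$ from Lemma~\ref{lem:stable} and $t\in(0,1)$ with $C\subset t^2D$. Every convex domain $D'$ close enough to $D$ satisfies $tD\subset D'\subset t^{-1}D$. Then $C\subset tD'\subset D$, so $D'$ is bad. Hence $\mathcal C_n$ is open.

For the density, write $w=(w',w_n)$ and consider the convex cone
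$$
\Gamma_n:=\{w\in\CC^n:|w'|<\re w_n\}.
$$
The map $z\mapsto\big(z_1/(1-z_2)^2,(1+z_2)/(1-z_2)\big)$ takes $\cE$ biholomorphically onto $\Gamma_2$, which is a linear retract of $\Gamma_n$. So $\Gamma_n$ is bad.

Let $D$ be any bounded convex domain. Choose affine coordinates in which $0\in\partial D$ and $D\subset\{\re w_n>0\}$. For $v\in D$ and $\varepsilon>0$ define the convex domain
$$
D_{v,\varepsilon}:=\{w\in D:\varepsilon|w'-v'|<\re(w_n-v_n)\}.
$$
For $s>0$ the affine map $w\mapsto s(\varepsilon(w'-v'),w_n-v_n)$ sends $D_{v,\varepsilon}$ into $\Gamma_n$. Since $D$ is a neighbourhood of $v$, the image contains any given compact subset of $\Gamma_n$ when $s$ is large. By Lemma~\ref{lem:stable}, $D_{v,\varepsilon}\in\mathcal C_n$. Finally, $D_{v,\varepsilon}$ contains any given compact subset of $D$ when $|v|$ and $\varepsilon$ are small. So $D_{v,\varepsilon}\to D$ in the Hausdorff distance.
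\end{proof}

\section{Proof of the inequality $g_D<l_D$; the remaining weights}

For Corollary~\ref{cor:weights} we need a version of the examples of \cite{CW,Wik} that covers all unequal weights and all bounded domains. We let the poles collide, as is done in \cite{TT,Tho}.

\begin{prop}\label{prop:unequal}
If $D\subset\CC^n$ is a bounded domain, $n\geq2$ and $\nu_1>\nu_2>0$, then the conjecture fails for $(D,(\nu_1,\nu_2))$.
\end{prop}

\begin{proof}
We may assume that $\DD^n\subset D\subset R\DD^n$. For $0<t<1$ and $0<\varepsilon<t^2$ take
$$
p_1=0,\quad p_2=(\varepsilon,0,\ldots,0),\quad z=(t^2,t^3,0,\ldots,0).
$$
Restrict a competitor $u$ to the discs $(\zeta,\omega\zeta,0,\ldots,0)$ and $(\zeta,\omega\zeta m_\varepsilon(\zeta),0,\ldots,0)$, $\omega\in\TT$. This gives
$$
u(t^2,y,0,\ldots,0)\leq2\nu_1\log t+\nu_2\log(|y|/t^2)
$$
for $|y|=t^2$ and for $|y|=t^2|m_\varepsilon(t^2)|$. The inequality extends to the annulus between these circles, which contains $t^3$. So $g_D(z;P;\nu)\leq(2\nu_1+\nu_2)\log t$.

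Suppose that $l_D=g_D$ for all such data. Fix $t$, take discs extremal up to an error $\varepsilon$, and let $\varepsilon\to0$. Along a subsequence the discs converge to a map $f$ with $f(0)=z$, and the preimages of $p_1,p_2$ converge to points $a,b\in\overline\DD$ with
\begin{equation}\label{eq:lim}
|a|^{\nu_1}|b|^{\nu_2}\leq t^{2\nu_1+\nu_2}.
\end{equation}
The second components of the discs vanish at both preimages, so $t^3\leq R|ab|$. If $a=b$, the left side of \eqref{eq:lim} is therefore at least $(t^3/R)^{(\nu_1+\nu_2)/2}$. If $a\neq b$, then $f_1$ vanishes at those of $a,b$ that lie in $\DD$. Hence $t^2\leq R|ab|$, and the left side is at least $(t^2/R)^{\nu_1}$. Both $\frac32(\nu_1+\nu_2)$ and $2\nu_1$ are smaller than $2\nu_1+\nu_2$, so \eqref{eq:lim} is impossible for small $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
We take symmetric domains in the convex realization of Section~\ref{sec:geod}. The positive assertions follow from Lempert's theorem and Theorem~\ref{thm:sym}, since $g_D$ and $l_D$ are homogeneous in $\nu$.

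In a bounded convex domain a strict inequality $g_D<l_D$ at $z$ survives the addition of poles close to the boundary (an observation of Nikolov recorded in \cite{Tho}). Indeed, $g_D$ does not increase. The function $l_D$ decreases by at most $\sum\nu_j|l_D(z;p_j;1)|$, summed over the new poles, and this sum tends to $0$ as they approach $\partial D$. So it suffices to find a subsystem of $\nu$ for which the conjecture fails.

If two of the weights differ, we use Proposition~\ref{prop:unequal}. If $D\in\mathcal C_n$ and two weights are equal, we use the definition of $\mathcal C_n$. There remains the case of three equal weights on a symmetric domain. Thomas \cite[Theorem 1.1 and Proposition 1.2]{Tho} showed that $g\neq l$ for suitable three poles of weight one, both in the ball $\mathbb B_2$ and in $\DD^2$. One of these two domains is a retract of $D$. Indeed, if there are orthogonal $e_1,e_2\in\cM$, then $z\mapsto\ell_{e_1}(z)e_1+\ell_{e_2}(z)e_2$ retracts $D$ onto a bidisc. Otherwise $\|\cdot\|=|\cdot|$ by (J3), and $D$ is a Euclidean ball.
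\end{proof}

\end{document}
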